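# Euler classes of unimodular rows and projective modules over arbitrary noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Kallen proved that a rule of Fasel defines a homomorphism $\mathrm{WMS}_{n+1}(R)\to E^n(R)$ when $R$ contains an infinite field and $3\le\dim R\le 2n-3$. We prove this for every commutative noetherian ring and every $n\ge2$, and we determine the cokernel. For even $n$ and $\dim R\le 2n-3$ we also determine the kernel. The method further shows that the Bhatwadekar–Sridharan Euler class of a projective module of top rank is well defined, and detects free summands, over every noetherian ring of dimension at least two. This answers a question of Das.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring of dimension $d\le\infty$, modules are finitely generated, and $n\ge2$. The unit ideal has infinite height. For a row $v$, the ideal generated by its entries is $(v)$.

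Call a unimodular row $(v,z)=(v_1,\dots,v_n,z)$ *good* if $J=(v)$ has height at least $n$. Fasel's rule assigns to it the element
$$\phi_0(v,z)=[J;\ v_1,\dots,v_{n-1},zv_n]$$
of the Euler class group $E^n(R)$, whose definition is recalled in §2.

A *weak Mennicke symbol* is an $E_{n+1}(R)$-invariant map $\phi$ from $\mathrm{Um}_{n+1}(R)$ to a group such that, for unimodular rows,
$$\phi(q,w)=\phi(r,w)+\phi(1+q,w)\quad\text{whenever } r(1+q)\equiv q \bmod (w).\tag{W}$$
The target of the universal symbol is $\mathrm{WMS}_{n+1}(R)$. For $d\le 2n-2$ it coincides with the orbit set $\mathrm{Um}_{n+1}(R)/E_{n+1}(R)$ [vdK1, Theorem 4.1].

### Previous results

**The homomorphism.** Das and Zinna [DZ] showed that $\phi_0$ induces a homomorphism when $d=n\ge3$, and found its cokernel in that case. They also treated domains with $d\le2n-3$. The case $d=n=2$ goes back to [BS1]. Van der Kallen [vdK3] treated rings containing an infinite field with $3\le d\le 2n-3$. For smooth affine algebras over an infinite field of characteristic not 2, Asok and Fasel [AF] identify $E^n(R)$ with a motivic cohomotopy group when $d\le2n-2$. Lerbet [L] compares that group with the orbit group.

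**The kernel.** For even $n$, Bhatwadekar and Sridharan determined the kernel for $\mathbb Q$-algebras with $d=n$ [BS1], and for regular rings containing a field with $d\le 2n-3$ [BS2]. Their splitting criterion for stably free modules was extended in [K, KT], under hypotheses on the ground field and the singular locus. For smooth affine $\overline{\mathbb F}_p$-algebras, the additional case $d=2n-2$ is treated in [BD, Ma].

**Top rank.** The Euler class of a projective module of rank $d$ was known to be well defined if $(d-1)!$ is invertible [BS1], if projective $R[T]$-modules are extended or $R$ is regular of dimension 3 [D], or if $R$ contains an infinite field of positive characteristic [C]. Das [D, §3] asks whether it is always well defined.

### New results

For a unit $u$ of $R/J$ and a surjection $\omega:(R/J)^n\to J/J^2$, put $u\omega=\omega\circ\mathrm{diag}(1,\dots,1,u)$. Let $\overline E^n(R)$ be the quotient of $E^n(R)$ by all relations $[J,u\omega]=[J,\omega]$. For $d=n$ this is the weak Euler class group.

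**Theorem A.** *Let $R$ be any commutative noetherian ring and let $n\ge2$. Then $\phi_0$ extends uniquely to an $E_{n+1}(R)$-invariant map $\phi:\mathrm{Um}_{n+1}(R)\to E^n(R)$. This map is a weak Mennicke symbol, and it induces an exact sequence of groups*
$$\mathrm{WMS}_{n+1}(R)\xrightarrow{\ \phi\ }E^n(R)\longrightarrow\overline E^n(R)\longrightarrow0 .$$

Thus both hypotheses of the main theorem of [vdK3] can be dropped. In particular, Fasel's rule is a homomorphism on the orbit group throughout the range $d\le2n-2$.

**Theorem B.** *Let $n$ be even and $d\le2n-3$. Then $\phi(a)=0$ if and only if $a$ is the first row of a right invertible $2\times(n+1)$ matrix. Writing $\mathrm{Um}_{2,n+1}(R)$ for the set of such matrices, we get an exact sequence*
$$\mathrm{Um}_{2,n+1}(R)\to \mathrm{Um}_{n+1}(R)/E_{n+1}(R)\xrightarrow{\ \phi\ }E^n(R)\to\overline E^n(R)\to0 .$$

Theorem B follows from a result on projective modules. Let $P$ be projective of rank $n$, let $L$ be projective of rank one, and put $F=L\oplus R^{n-1}$. Consider two situations.

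* **(a)** $d=n$, and an isomorphism $\chi:\wedge^nF\to\wedge^nP$ is given. For an ideal $I$, call an isomorphism $\theta:F/IF\to P/IP$ *admissible* if $\wedge^n\theta=\chi \bmod I$.
* **(b)** $d\le2n-2$, $L=R$, and an isomorphism $\chi:P\oplus R^k\to R^{n+k}$ is given. Call $\theta$ *admissible* if $\chi\circ(\theta\oplus1)$ has trivial class in $K_1(R/I)$.

**Theorem C.** *In either situation, choose $\alpha:P\to R$ whose image $J$ has height at least $n$, and an admissible $\theta$ over $R/J$. Then*
$$e(P,\chi)=[J,\alpha\theta]\in E^n(R,L)$$
*is independent of these choices. In situation (a), and in situation (b) when $d\le2n-3$, it vanishes if and only if $P\cong Q\oplus R$ for some $Q$.*

None of these theorems assumes regularity, a ground field, or the invertibility of any integer.

For Theorem A we keep van der Kallen's idea of extrapolating from generic rows, but use no paths over a field. The main new ingredient for Theorems B and C is Proposition 6. As in [BS1], it compares two sections by finding a common residual ideal. Earlier proofs obtained this ideal from theorems on projective modules over polynomial rings, which is where their hypotheses entered. We obtain it from two explicit automorphisms of $P$.

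## 2. Preliminaries

### Euler class groups

Let $F=L\oplus R^{n-1}$. A *cycle* is a pair $x=(J,\omega)$, where $\operatorname{ht}J\ge n$ and $\omega:F/JF\to J/J^2$ is surjective. We allow the *empty* cycle, with $J=R$. A cycle is *global* if $\omega$ lifts to a surjection $F\to J$. Cycles $x,y$ with comaximal ideals $J,K$ are *disjoint*. By the Chinese remainder theorem they then define a cycle $x\sqcup y$ with ideal $J\cap K$.

The abelian group $E^n(R,L)$ is generated by the cycles, with the following relations.

* **(R1)** $[x\sqcup y]=[x]+[y]$.
* **(R2)** $[x]=0$ if $x$ is global.
* **(R3)** $[J,\omega g]=[J,\omega]$ if $g$ is a product of elementary automorphisms of $F/JF$, relative to the given decomposition of $F$.

Put $E^n(R)=E^n(R,R)$. This is the presentation in [vdK3], and it gives the groups of [BS1, BS2] in the ranges considered there. We write $[J;v]$ when $\omega$ is induced by a row $v$. Diagonal matrices normalize $E_n(R/J)$, and those of determinant one belong to it. So $[J,u\omega]$ may be computed with any diagonal matrix of determinant $u$.

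### General position

A linear form on a projective module of rank $r$ is *generic* if its image has height at least $r$. This applies to rows of length $r$. In particular, an element of $R$ is generic if it lies in no minimal prime. We write $D(I)$ for the complement of $V(I)$ in $\operatorname{Spec}R$.

**Lemma 1.** *Let $T$ be a finite set of primes. For $\mathfrak p\in T$ let $B_{\mathfrak p}\subset k(\mathfrak p)$ be finite, with $|B_{\mathfrak p}|<|R/\mathfrak p|$. Then some $\lambda\in R$ satisfies $\lambda(\mathfrak p)\notin B_{\mathfrak p}$ for all $\mathfrak p\in T$.*

*Proof.* Let $\mathfrak p$ be minimal in $T$. By induction, some $\lambda$ works for the other primes. Choose $t\notin\mathfrak p$ lying in all the other primes. The elements $\lambda+ct$, $c\in R$, still work at those primes, and they take $|R/\mathfrak p|$ distinct values at $\mathfrak p$. ∎

We need a simultaneous form of the general position theorem of Eisenbud and Evans [EE].

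**Lemma 2.** *Let $M$ be an $R$-module. For $1\le i\le m$, let $X_i\subset\operatorname{Spec}R$ be a locally closed subscheme whose points $\mathfrak p$ satisfy $\operatorname{ht}\mathfrak p\ge h_i$ and $|R/\mathfrak p|>m$. Let $s_i$ be a section of a rank $r_i$ vector bundle $\mathcal V_i$ on $X_i$. Let $\pi_i:M\to\Gamma(X_i,\mathcal V_i)$ be a linear map whose image spans every fibre. Then there is $x\in M$ such that, for every $i$, all zeros of $s_i+\pi_ix$ have height at least $h_i+r_i$.*

*Proof.* Let $x_1,\dots,x_t$ generate $M$. Let $W_{ij}(\mathfrak p)$ be the span of $\pi_ix_1,\dots,\pi_ix_j$ in the fibre at $\mathfrak p\in X_i$. Consider the condition that, for all $i$ and $\mathfrak p\in X_i$,
$$s_i(\mathfrak p)\in W_{ij}(\mathfrak p)\ \Longrightarrow\ \operatorname{ht}\mathfrak p\ge h_i+r_i-\dim W_{ij}(\mathfrak p).\tag{$*_j$}$$
Condition $(*_t)$ holds, and we want to reach $(*_0)$.

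Assume $(*_j)$ with $j\ge1$. Call $(i,\mathfrak p)$ *critical* if $s_i(\mathfrak p)\in W_{ij}(\mathfrak p)\ne W_{i,j-1}(\mathfrak p)$ and the inequality is an equality. For fixed $i$ and $k$, the set where $\dim W_{ij}=k$ and $s_i\in W_{ij}$ is locally closed. By $(*_j)$, its critical primes are minimal elements of it. So there are finitely many critical pairs.

Replace each $s_i$ by $s_i+\lambda\pi_ix_j$. This does not affect whether $s_i(\mathfrak p)\in W_{ij}(\mathfrak p)$. At a critical pair, exactly one value of $\lambda(\mathfrak p)$ puts the new section in $W_{i,j-1}(\mathfrak p)$. This excludes at most $m$ values at each prime, so Lemma 1 lets us avoid them all. At noncritical pairs, $(*_{j-1})$ follows from $(*_j)$. ∎

For $m=1$ the cardinality hypothesis is automatic. We often use the following special case.

**(GP)** *If $Q$ is projective of rank $r$, $\gamma\in Q^*$, and $I$ is an ideal, then there is $\gamma'\in\gamma+IQ^*$ whose zeros in $D(I)$ all have height at least $r$.*

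To use Lemma 2 with $m\le3$, let $\mathfrak s$ be the ideal generated by all $t^3-t$, $t\in R$. The noetherian ring $R/\mathfrak s$ is reduced and zero-dimensional. Hence **$V(\mathfrak s)$ is a finite set of maximal ideals**. Every $\mathfrak p\in D(\mathfrak s)$ satisfies $|R/\mathfrak p|>3$.

### Residuals and squares

A *residual* of a cycle $x$ is a cycle $x'$, disjoint from $x$, such that $x\sqcup x'$ is global. The next two lemmas extend [BS1, 2.14 and 5.4] to all dimensions.

**Lemma 3.** *Every cycle $(J,\omega)$ has a residual. Its ideal can be chosen comaximal with finitely many given maximal ideals.*

*Proof.* Let $\mathfrak t$ be the intersection of those given maximal ideals that do not contain $J$. Lift $\omega$ to $f:F\to J$. Since $J^2+\mathfrak t=R$, we may assume that $f$ has no zero in $V(\mathfrak t)$. By (GP) for the ideal $J^2\mathfrak t$, we may also assume that $I=f(F)$ has height at least $n$.

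As $I+J^2=J$, the ideal $J/I$ is generated by an idempotent, the class of some $e\in J$. Put $K=I+(1-e)$. Then $J+K=R$ and $J\cap K=I$, and $f$ induces the required cycle on $K$. ∎

**Lemma 4.** *In $E^n(R)$ we have $[J,u^2\omega]=[J,\omega]$ for every unit $u$ of $R/J$.*

*Proof.* By Lemma 3, lift $\omega$ to a generic row $v$ generating $I=J\cap K$, where $J+K=R$. Lift $u$ to $R$ with $u\equiv1\bmod K$. Then $ut+\sum v_iw_i=1$ for some $t,w_i\in R$. Put $c=v_1w_1+v_2w_2$ and
$$v'=(uv_1+c^2w_2,\ uv_2-c^2w_1,\ v_3,\dots,v_n).$$
We have $(v')+I^2=I$ and $v_2v_1'-v_1v_2'=c^3$. A prime containing $(v')$ therefore contains $c,v_3,\dots,v_n$. It cannot contain $u$, so it contains $v_1$ and $v_2$. Thus $V(v')=V(I)$, and Nakayama's lemma gives $(v')=I$. Consequently
$$[J,u^2\omega]+[K;v]=[I;v']=0=[I;v]=[J,\omega]+[K;v].\qquad∎$$

## 3. Extending Fasel's rule

By (R3), every good row satisfies
$$\phi_0(v\epsilon,z+t)=\phi_0(v,z)\qquad(\epsilon\in E_n(R),\ t\in(v)).\tag{1}$$
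We also use the reciprocity law of [DZ, vdK3]. If $x\in R^{n-1}$ and both $(x,y,z)$ and $(x,z,y)$ are good, then
$$\phi_0(x,y,z)+\phi_0(x,z,y)=0.\tag{2}$$
Indeed, the two cycles are disjoint, and their union is the global cycle given by the row $(x,yz)$.

Call $v\in R^n$ *spread* if every minimal prime that contains one entry of $v$ contains all of them. Every $E_n(R)$-orbit in $R^n$ contains a spread row. To see this, use (GP) to add an element of $(v_2,\dots,v_n)$ to $v_1$, so that $v_1$ avoids all minimal primes not containing $(v)$. Then add suitable multiples of $v_1$ to the other entries.

In the three steps below, all rows of length $n+1$ are unimodular.

**Step 1.** *If $z$ is generic, $(v,z)$ and $(v',z)$ are good, and $v\equiv v'\bmod z$, then $\phi_0(v,z)=\phi_0(v',z)$.*

Write $v=(x,y)$ with $x\in R^{n-1}$. Apply Lemma 2 on $V(z)\cap D(y)$, with $h=1$ and $r=n-1$. It gives $\lambda\in R^{n-1}$ such that $(x+y\lambda,z)$ is generic, because a prime containing this row cannot contain $y$.

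Applying the same element of $E_n(R)$ to $v$ and $v'$, we may therefore assume that $(x,z)$ is generic. Write $v'=(x',y')$. By (2), (1) and (2),
$$\phi_0(x,y,z)=-\phi_0(x,z,y)=-\phi_0(x',z,y')=\phi_0(x',y',z).$$
This proves Step 1.

For any unimodular $(v,z)$, (GP) provides $\mu\in R^n$ such that $(v+z\mu,z)$ is good. When $z$ is generic we may now define
$$\psi(v,z)=\phi_0(v+z\mu,z).$$
By Step 1 and (1), this is independent of $\mu$, and
$$\psi(v\epsilon+z\nu,z)=\psi(v,z)\qquad(\epsilon\in E_n(R),\ \nu\in R^n).\tag{3}$$

**Step 2.** *If $z$ and $z'$ are generic and $z'-z\in(v)$, then $\psi(v,z)=\psi(v,z')$.*

By (3), assume that $v$ is spread. Write $z'=z+\sum r_iv_i$ and put $z_j=z+\sum_{i\le j}r_iv_i$. For $1\le j<n$, replacing $(r_j,r_{j+1})$ by $(r_j+cv_{j+1},\,r_{j+1}-cv_j)$ adds $cv_jv_{j+1}$ to $z_j$ and changes no other partial sum. Since $v$ is spread and $(v,z_j)$ is unimodular, no minimal prime contains both $z_j$ and $v_jv_{j+1}$. By (GP), we can make every $z_j$ generic.

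After a signed permutation, it thus suffices to treat the case where $v=(x,y)$ is spread and $z'=z+ry$.

Let $I$ be the intersection of the minimal primes containing $y$, with $I=R$ if there are none. Then $(x)\subset I$, and all points of $X=V(y)\cap D(I)\cap D(z)$ have height at least one. By Lemma 2 there is
$$\mu\in(1,0,\dots,0)+IR^{n-1}$$
such that all zeros of $x+z\mu$ in $X$ have height at least $n$.

Let $\mathfrak p$ be a prime containing $(x+z\mu,y)$. By unimodularity, $z\notin\mathfrak p$. The first entry of $x+z\mu$ is congruent to $z$ modulo $I$, so $I\not\subset\mathfrak p$. Hence $\mathfrak p\in X$. This shows that $(x+z\mu,y)$ is generic.

The row $(x+z'\mu,y)=(x+z\mu+ry\mu,y)$ is an elementary transform of it. By (1),
$$\psi(v,z')=\phi_0(x+z'\mu,y,z')=\phi_0(x+z\mu,y,z)=\psi(v,z).$$
This proves Step 2.

For any unimodular $(v,z)$, choose a generic $z'\in z+(v)$ by (GP), and define
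$$\phi(v,z)=\psi(v,z').$$
This is independent of $z'$ by Step 2, and it agrees with $\phi_0$ on good rows by (1). It is unchanged when $E_n(R)$ acts on $v$, and when an element of $(v)$ is added to $z$.

**Step 3.** *We have $\phi(v+z\mu,z)=\phi(v,z)$ for all $\mu\in R^n$.*

We may assume that $v$ is spread. Then no minimal prime contains both $z$ and an entry of $v$. This last property survives adding multiples of $z$ to the entries of $v$. So it suffices to treat rows with this property and $\mu=c\mathbf e_i$, where $\mathbf e_i$ is a standard basis vector.

Take $j\ne i$. By (GP), choose a generic element $z'=z+rv_j$. Applying (3) twice gives
$$\phi(v+zc\mathbf e_i,z)=\psi(v+zc\mathbf e_i,z')=\psi(v+z'c\mathbf e_i,z')=\psi(v,z')=\phi(v,z).$$
This proves Step 3.

We have now checked invariance under all generators of $E_{n+1}(R)$. The extension is unique because every orbit contains a good row.

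## 4. End of the proof of Theorem A

Fix $w\in R^n$. For $t$ invertible modulo $(w)$, put $\{t\}=\phi(t,w)$. This depends only on $t$ modulo $(w)$.

**Lemma 5.** *Whenever the terms are defined,*

1. $\{u^2t\}=\{t\}$;
2. $\{t\}+\{1-t\}=\{t(1-t)\}$.

*Proof.* (1) A signed permutation in $E_{n+1}(R)$ takes $(t,w)$ to $(w',t)$ and $(u^2t,w)$ to $(w',u^2t)$. Choose a generic row $v=w'+u^2t\mu$ by (GP). Then $\{t\}=\phi_0(v,t)$ and $\{u^2t\}=\phi_0(v,u^2t)$. These are equal by Lemma 4.

(2) Write $w=(x,z)$. Adding multiples of $z$ to $t$ and to the entries of $x$ changes none of the three orbits. First arrange in this way that $x_1$ has no zero in the finite set $V(\mathfrak s)\cap D(z)$.

Next apply Lemma 2 with $m=2$ on $D(\mathfrak s)\cap D(z)$. Take the sections $(t,x)$ and $(t-1,x)$, the module $M=\mathfrak sR^n$, and $\pi_1(\nu)=\pi_2(\nu)=z\nu$. By unimodularity, neither section has a zero in $V(z)$. So we may assume that $J_1=(t,x)$ and $J_2=(1-t,x)$ both have height at least $n$.

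These ideals are comaximal, with intersection $(t(1-t),x)$. Moreover,
$$t(1-t)\equiv t\bmod J_1^2,\qquad t(1-t)\equiv1-t\bmod J_2^2.$$
The assertion is now (R1). ∎

We deduce (W) by the substitution used in [vdK2, §3]. Suppose that $r(1+q)\equiv q$ modulo $(w)$. Then
$$1-r\equiv(1-r)^2(1+q),\qquad r(1-r)\equiv(1-r)^2q,$$
and $1-r$ is inverse to $1+q$ modulo $(w)$. Lemma 5 gives
$$\{r\}+\{1+q\}=\{r\}+\{1-r\}=\{r(1-r)\}=\{q\}.$$
So $\phi$ is a weak Mennicke symbol.

It remains to find the cokernel. For a good row $(v,z)$, let $(J,\omega)$ be the global cycle of $v$. Then $\phi(v,z)=[J,z\omega]-[J,\omega]$, which vanishes in $\overline E^n(R)$.

Conversely, let $(J,\omega)$ be any cycle and $u$ a unit of $R/J$. Lift $\omega$ to a generic row $v$ with $(v)=J\cap K$, as in Lemma 3. Choose $z$ with $z\equiv u\bmod J$ and $z\equiv1\bmod K$. Then $(v,z)$ is good, and
$$\phi(v,z)=[J,u\omega]+[K;v]=[J,u\omega]-[J,\omega].$$
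This proves Theorem A. ∎

**Example.** The map $\phi$ can be nonzero in arbitrarily large dimension. Let
$$R=\mathbb Z[x_1,\dots,x_{n+1},T_1,\dots,T_k]\big/\big(\textstyle\sum x_i^2-1\big),$$
and evaluate its elements on the sphere $S^n$ by setting all $T_j=0$. For a cycle $(J,\omega)$, take the local degree of a lift $v:S^n\to\mathbb R^n$ of $\omega$ around the real zero set $Z$ of $J$. Near $Z$, a lift vanishes only on $Z$, and two lifts differ by a matrix that is the identity on $Z$. So this degree is well defined.

The degree is additive, vanishes on global cycles, and is unchanged by elementary matrices. It therefore defines a homomorphism $E^n(R)\to\mathbb Z$. On $\phi(x_1,\dots,x_{n+1})$ the two poles contribute the same sign, so the value is $\pm2$.

## 5. Comparing two sections

For $\alpha,\beta\in P^*$ put $J_\alpha=\alpha(P)$ and $J_\beta=\beta(P)$. Let $N(\alpha,\beta)$ be the ideal generated by all
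$$\alpha(x)\beta(y)-\alpha(y)\beta(x),\qquad x,y\in P.$$
It lies in $J_\alpha\cap J_\beta$, and it defines the locus where $\alpha$ and $\beta$ are linearly dependent. The following result needs no hypothesis on $d$.

**Proposition 6.** *Let $P$ be projective of rank $n$, let $\alpha,\beta\in P^*$ be generic, and put $N=N(\alpha,\beta)$. For every isomorphism $\bar\theta:F/NF\to P/NP$,*
$$[J_\alpha,\alpha\bar\theta]=[J_\beta,\beta\bar\theta]\quad\text{in }E^n(R,L).$$

*Proof.* Lift $\bar\theta$ to $\theta:F\to P$. Over $D(N)$ the form $\alpha$ is surjective. So by Lemma 2 we can change $\theta$ by an element of $N\operatorname{Hom}(F,P)$ so that all zeros of $\alpha\theta$ in $D(N)$ have height at least $n$. In $V(N)$, the zeros of $\alpha\theta$ are those of $\alpha$. Hence $I=\alpha\theta(F)$ has height at least $n$.

By Nakayama's lemma there is $s\in1+N$ with $sP\subset\theta(F)$. Put $c=1-s^2\in N$, and write
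$$c=\sum_i\big(\alpha(x_i)\beta(y_i)-\alpha(y_i)\beta(x_i)\big).$$
Define
$$p=\sum_i\big(\alpha(x_i)y_i-\alpha(y_i)x_i\big),\qquad q=\sum_i\big(\beta(y_i)x_i-\beta(x_i)y_i\big).$$
Then $\alpha(p)=\beta(q)=0$ and $\beta(p)=\alpha(q)=c$. Therefore
$$\tau_1(x)=x+c\,\alpha(x)p,\qquad\tau_2(x)=x+c\,\beta(x)q$$
are automorphisms of $P$, both congruent to the identity modulo $N$. They satisfy
$$\beta\tau_1-\alpha\tau_2=(\beta+c^2\alpha)-(\alpha+c^2\beta)=s^2(1+c)(\beta-\alpha).$$
Put $\beta'=\beta\tau_1\tau_2^{-1}$. Since $N\subset J_\beta$, we obtain
$$\beta'(P)=J_\beta,\qquad\beta'\equiv\beta\bmod J_\beta^2,\qquad\beta'\equiv\alpha\bmod s^2.\tag{4}$$

Let $I'=\beta'\theta(F)$. By (4) we may define
$$K=I+(s)=I'+(s).$$
This ideal has height at least $n$. It is comaximal with $J_\alpha$ and with $J_\beta$, because $1-s\in N$.

From $sP\subset\theta(F)$ we get $sJ_\alpha\subset I$. Thus $J_\alpha K\subset I\subset J_\alpha\cap K$, and so $I=J_\alpha\cap K$. In the same way $I'=J_\beta\cap K$.

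Since $s^2\in K^2$, the maps $\alpha\theta$ and $\beta'\theta$ induce the same surjection $\omega_K:F/KF\to K/K^2$. By (R1), (R2) and (4),
$$[J_\alpha,\alpha\bar\theta]+[K,\omega_K]=0=[J_\beta,\beta\bar\theta]+[K,\omega_K].\qquad∎$$

**Lemma 7.** *Given generic $\alpha,\beta\in P^*$, there is a generic $\gamma\in P^*$ such that $N(\alpha,\gamma)$ and $N(\beta,\gamma)$ have height at least $n-1$.*

*Proof.* A vector space of dimension at least two is not the union of two lines. So, by the Chinese remainder theorem, we can choose $\gamma$ that at each point of $V(\mathfrak s)$ is a multiple of neither $\alpha$ nor $\beta$.

Now modify $\gamma$ by Lemma 2, with $M=\mathfrak sP^*$ and the following three bundles:

* $P^*$ on $D(\mathfrak s)$, of rank $n$;
* $P^*/R\alpha$ on $D(\mathfrak s)\cap D(J_\alpha)$, of rank $n-1$;
* $P^*/R\beta$ on $D(\mathfrak s)\cap D(J_\beta)$, of rank $n-1$.

The resulting $\gamma$ is generic. A prime containing $N(\alpha,\gamma)$ either contains $J_\alpha$ or is a zero of $\gamma$ in the second bundle. In both cases its height is at least $n-1$. The same argument applies to $\beta$. ∎

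## 6. Proof of Theorem C

### The class is well defined

We use two classical facts about a noetherian ring $A$ [B, V].

* If $\dim A\le1$, a projective module of rank $n$ is the direct sum of its determinant and $A^{n-1}$.
* If $\dim A\le n-1$, stably free modules of rank $n$ are free and $GL_n(A)\to K_1(A)$ is onto. If $\dim A\le n-2$, the kernel of this map is $E_n(A)$.

Suppose $\operatorname{ht}I\ge n-1$. Then $\dim R/I\le1$ in situation (a), and $\dim R/I\le n-1$ in situation (b). In both cases $F/IF\cong P/IP$, and we can correct an isomorphism by an automorphism of $F/IF$ to make it admissible.

Suppose $\operatorname{ht}J\ge n$. Then two admissible isomorphisms over $R/J$ differ by a product of elementary automorphisms. In (a) this holds because $R/J$ is artinian, and in (b) because $\dim R/J\le n-2$. So by (R3) each generic $\alpha$ defines a class $e_\alpha$ that is independent of $\theta$. Generic forms exist by (GP).

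Given generic $\alpha$ and $\beta$, take $\gamma$ as in Lemma 7. Choose an admissible isomorphism over $R/N(\alpha,\gamma)$. Its reductions modulo $J_\alpha$ and $J_\gamma$ are admissible, so Proposition 6 gives $e_\alpha=e_\gamma$. Likewise $e_\beta=e_\gamma$. Thus $e(P,\chi)$ is well defined.

If $P\cong Q\oplus R$, we may take $\alpha$ surjective, and then $e(P,\chi)=0$. The converse follows the arguments of Bhatwadekar and Sridharan. We give the details to show that no further hypothesis enters.

### The converse in situation (a)

We use the addition and subtraction principles [BS1, Theorems 3.2 and 3.3], which hold for every noetherian ring of dimension $n\ge2$.

* **Addition.** The union of two disjoint global cycles is global.
* **Subtraction.** Let $J,K$ be comaximal ideals of height at least $n$, where $J=R$ is allowed. Let $\alpha:P\to J\cap K$ and $f:F\to K$ be surjective. Suppose that $\alpha\theta=f$ as maps $F/KF\to K/K^2$, for some admissible $\theta$ over $R/K$. Then some surjection $P\to J$ is congruent to $\alpha$ modulo $J^2$.

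Taking $P=F$, we see that if two of $x$, $y$, $x\sqcup y$ are global, then so is the third.

*Claim: a cycle with class zero is global* (compare [BS1, Theorem 4.2]).

Each cycle is supported at finitely many maximal ideals. Given a finite family of cycles $x_1,\dots,x_m$, Lemma 3 therefore provides residuals $x_i'$ that are disjoint from each other and from all the $x_j$. Call the family *null* if $\bigsqcup x_i'$ is global.

This does not depend on the residuals. By passing through a third system disjoint from two given ones, it suffices to replace one residual $x_1'$ by a residual $x_1''$ disjoint from all the cycles present. Put $y=\bigsqcup_{i>1}x_i'$. If $x_1'\sqcup y$ is global, so is $(x_1'\sqcup y)\sqcup(x_1\sqcup x_1'')$. Subtracting $x_1\sqcup x_1'$ shows that $x_1''\sqcup y$ is global.

Nullity is also unchanged when a defining relation is applied to the family.

* For (R1), the union of the chosen residuals of $x$ and $y$ is a residual of $x\sqcup y$.
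* For (R2), a global cycle has the empty cycle as a residual.
* For (R3), a residual $(K,\omega_K)$ of $(J,\omega)$ is also a residual of $(J,\omega g)$, because $g$ lifts to an automorphism of $F$ that is the identity modulo $K$.

The commutative monoid presented by (R1)–(R3) is a group by Lemma 3, so it equals $E^n(R,L)$. Hence $[x]=0$ implies that the family $(x)$ is null, as the empty family is. Then $x'$ is global, and so is $x$. This proves the claim.

If $e(P,\chi)=0$, the claim shows that $\alpha\theta$ lifts to a surjection $F\to J_\alpha$. Subtraction with $J=R$ and $K=J_\alpha$ gives a surjection $P\to R$.

### The converse in situation (b)

Let $d\le2n-3$. We use two results that hold for arbitrary noetherian rings.

* **[BS2, Theorem 4.2].** If $d\le2n-3$, a cycle with class zero in $E^n(R)$ is global.
* **[M, Theorem 2.1].** Let $I\subset R[T]$ be an ideal containing a monic polynomial, and let $P$ be a projective $R$-module of rank at least $\dim R[T]/I+2$. Let $\alpha:P\to I(0)$ and $\rho:P[T]\to I/I^2$ be surjections with $\rho(0)\equiv\alpha\bmod I(0)^2$. Then $\rho$ lifts to a surjection $P[T]\to I$ that specializes to $\alpha$ at $T=0$.

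Suppose $[J,\alpha\theta]=0$. We may assume $J\neq R$. By the first result, $\alpha\theta$ lifts to generators $f_1,\dots,f_n$ of $J$. By (GP), after changing $f$ and $\theta$ by the same element of $E_n(R)$, the ideal $C=(f_1,\dots,f_{n-1})$ has height at least $n-1$. Thus $\dim R/C\le n-2$.

Choose an admissible $\theta'$ over $R/C$. Its reduction modulo $J$ differs from $\theta$ by an element of $E_n(R/J)$. This element lifts to $E_n(R/C)$, so we may assume that $\theta'$ reduces to $\theta$.

Put $h=T^2-f_nT+f_n$ and $I=(f_1,\dots,f_{n-1},h)\subset R[T]$. Then
$$I(0)=J,\qquad I(1)=R,\qquad\dim R[T]/I\le n-2.$$
Composing $\theta'^{-1}$ with the row $(f_1,\dots,f_{n-1},h)$ gives a surjection $\rho:P[T]\to I/I^2$ with $\rho(0)\equiv\alpha\bmod J^2$. The second result gives a surjection $P[T]\to I$. Setting $T=1$ gives a surjection $P\to R$. This proves Theorem C. ∎

## 7. Proof of Theorem B

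For $a\in\mathrm{Um}_{n+1}(R)$ put $P=R^{n+1}/Ra$. The row $a$ is the first row of a right invertible $2\times(n+1)$ matrix exactly when $P$ has a free summand of rank one. This condition and $\phi(a)$ depend only on the orbit of $a$. So assume that $a=(v,z)$ is good, and let $(J,\omega)$ be the global cycle of $v$.

Choose $b:R^{n+1}\to R$ with $b(a)=1$, and define
$$\chi:P\oplus R\to R^{n+1},\qquad\chi(\bar x,t)=x-b(x)a+ta.$$
Since $n$ is even, we can form the row
$$(v_2,-v_1,\dots,v_n,-v_{n-1},0).$$
It annihilates $a$, so it defines $\alpha\in P^*$ with image $J$.

Modulo $J$ we have $a=z\mathbf e_{n+1}$. Hence the images of $\mathbf e_1,\dots,\mathbf e_n$ form a basis of $P/JP$. In this basis $\chi$ is triangular with diagonal $(1,\dots,1,z)$. Therefore the basis $\mathbf e_1,\dots,\mathbf e_{n-1},z^{-1}\mathbf e_n$ is admissible.

The row $(v_2,-v_1,\dots,v_n,-v_{n-1})$ lies in $vE_n(R)$. By (R3) and Lemma 4,
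$$e(P,\chi)=[J,z^{-1}\omega]=[J,z\omega]=\phi(a).$$
Theorem C now gives the description of the kernel. The rest of the sequence is exact by Theorem A. ∎

## References

[AF] A. Asok, J. Fasel, *Euler class groups and motivic stable cohomotopy*, with an appendix by M. K. Das, arXiv:1601.05723.

[B] H. Bass, *Algebraic K-theory*, Benjamin, 1968.

[BD] S. Banerjee, M. K. Das, *On a question of Nori: obstructions, improvements, and applications*, J. Algebra 635 (2023), 271–299.

[BS1] S. M. Bhatwadekar, R. Sridharan, *The Euler class group of a Noetherian ring*, Compositio Math. 122 (2000), 183–222.

[BS2] S. M. Bhatwadekar, R. Sridharan, *On Euler classes and stably free projective modules*, in Algebra, Arithmetic and Geometry (Mumbai 2000), Part I, 139–158.

[C] *Cancellation of projective modules in polynomial rings of prime characteristic*, arXiv:2210.17337.

[D] M. K. Das, *Remarks on Euler class groups and two conjectures*, arXiv:1901.10686.

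[DZ] M. K. Das, Md. A. Zinna, *"Strong" Euler class of a stably free module of odd rank*, J. Algebra 432 (2015), 185–204.

[EE] D. Eisenbud, E. G. Evans, *Generating modules efficiently: theorems from algebraic K-theory*, J. Algebra 27 (1973), 278–305.

[K] M. K. Keshari, *Some results on Euler class groups*, arXiv:1006.2952.

[KT] M. K. Keshari, S. Tikader, *On a question of Moshe Roitman and Euler class of stably free module*, J. Algebra 614 (2023), 848–866.

[L] S. Lerbet, *Motivic stable cohomotopy and unimodular rows*, arXiv:2206.11688.

[M] Satya Mandal, *Homotopy of sections of projective modules*, with an appendix by M. V. Nori, J. Algebraic Geom. 1 (1992), 639–646.

[Ma] Subarna Mandal, *Splitting of projective modules over some affine algebras*, arXiv:2610.13984.

[V] L. N. Vaserstein, *On the stabilization of the general linear group over a ring*, Math. USSR-Sb. 8 (1969), 383–400.

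[vdK1] W. van der Kallen, *A module structure on certain orbit sets of unimodular rows*, J. Pure Appl. Algebra 57 (1989), 281–316.

[vdK2] W. van der Kallen, *From Mennicke symbols to Euler class groups*, in Algebra, Arithmetic and Geometry (Mumbai 2000), Part II, 341–354.

[vdK3] W. van der Kallen, *Extrapolating an Euler class*, arXiv:1502.02405.
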